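\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\sD{{\cal D}} \def\sE{{\cal E}} \def\sF{{\cal F}} \def\sL{{\cal L}}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\norm#1{\Vert #1\Vert}

\begin{document}

\title{A short proof of the Meyers inequality for stable-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\al\in(0,2)$, let $\sL$ be the symmetric jump operator on $\R^d$ whose
kernel is measurable and comparable to $|x-y|^{-d-\al}$, and set
$$\Gamma u(x)=\Big(\int_{\R^d}\frac{(u(y)-u(x))^2}{|x-y|^{d+\al}}\,dy\Big)^{1/2}.$$
Bass and Ren showed that for some $p>2$, every weak solution of $\sL u=h$ with
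$h\in L^2$ has $\Gamma u\in L^p$. We prove their inequality with a single test
function, Plancherel's theorem, and the inequalities of Minkowski and Sobolev.
The exponent $p$ comes from an explicit condition. As an application we bound
the change in the semigroup caused by a change in the kernel.
\end{abstract}

\section{Introduction}

The coefficients in a model with jumps are seldom known exactly, and there is
often no reason to think that they are smooth. It is therefore useful to have
estimates for integral operators that ask for nothing beyond upper and lower
bounds on the kernel.

The prototype comes from divergence form operators. If $a(x)$ is a bounded,
measurable, uniformly elliptic matrix, then by a theorem of Meyers
\cite{Meyers} a weak solution of $\mathop{\rm div}(a\nabla u)=0$ has a gradient
that is locally integrable to a power larger than $2$. This small gain was used
in \cite{CQHZ} to measure how the heat semigroup depends on $a$.

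The subject of this paper is the corresponding inequality for the stable-like
operator $\sL$ associated with the form
$$\sE(u,u)=\int_{\R^d}\int_{\R^d}(u(y)-u(x))^2\frac{A(x,y)}{|x-y|^{d+\al}}\,dy\,dx,$$
where $A$ lies between two positive constants. Here $\Gamma u$ takes the place
of $|\nabla u|$. Bass and Ren \cite[Theorem 4.4]{BR} proved that there is $p>2$
such that weak solutions of $\sL u=h$ satisfy
$$\norm{\Gamma u}_{L^p}\le c\big(\norm{h}_{L^2}+\norm{u}_{L^2}\big).$$
Our aim is a simpler proof; see Theorem \ref{meyers}, which covers all $d\ge1$
and $\al\in(0,2)$. In Theorem \ref{stab} we deduce a sharper form of their
$L^2$ stability estimate.

Three approaches are known. The one in \cite{BR} goes through a Caccioppoli
inequality, maximal functions, and the self-improvement of reverse H\"older
inequalities. Kuusi, Mingione, and Sire \cite{KMS} developed this further and
discovered that solutions gain differentiability as well. Schikorra \cite{Sch}
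obtained that gain by applying a small power of the Laplacian to the test
function and controlling the resulting commutator with Littlewood--Paley theory.
Lee and Song \cite{LS} extended his method and removed an a priori regularity
assumption by regularizing the equation. The shortest earlier proof we know is
that of Auscher, Bortz, Egert, and Saari \cite{ABES}. They move a power of
$|x-y|$ from one factor of the form to the other, which shows that $1-\sL$ is
bounded on a scale of fractional Sobolev spaces. They then obtain invertibility
from complex interpolation and Shneiberg's theorem.

We test the equation with $(-\Delta)^\eps u$, after capping the symbol at high
frequencies so that the test function is admissible. For each fixed jump
$z=y-x$, completing a square removes the coefficient $A$. What is left is
translation invariant, and Plancherel's theorem evaluates it. This gives $\eps$
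extra derivatives in $L^2$, which Sobolev's inequality converts into the bound
on $\Gamma u$. No reverse H\"older inequality, interpolation scale, perturbation
theorem, commutator estimate, or regularization of $A$ is needed.

The test function is suggested by \cite{Sch}, and the use of a weight depending
on $|x-y|$ by \cite{Sch} and \cite{ABES}. Capping a weight without spoiling the
estimates is a familiar device from Agmon's method \cite{Agmon}, used here in
the frequency variable. What we add is the direct computation in Proposition
\ref{coer}. It relies on the Fourier transform on all of $\R^d$. For local
estimates, bounded domains, and the fractional $p$-Laplacian, see \cite{ABES},
\cite{KMS}, \cite{LS}, \cite{MS}, and \cite{Sch}.

\section{Preliminaries}\label{prelim}

Fix $d\ge1$, $\al\in(0,2)$, and $\Lambda\ge1$. Let $A$ be a symmetric measurable
function on $\R^d\times\R^d$ with $\Lambda^{-1}\le A\le\Lambda$. Constants
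denoted by $c$ or $c_1$ are positive, depend only on $d$, $\al$, and $\Lambda$,
and may differ between occurrences. Functions of $x$ are real valued, integrals
are over $\R^d$ unless limits are shown, and $(f,g)=\int fg\,dx$.

Put
$$D_zf(x)=f(x+z)-f(x),\qquad \mu(dz)=|z|^{-d-\al}\,dz.$$
In this notation
$$\Gamma u(x)^2=\int (D_zu(x))^2\,\mu(dz),$$
and the Dirichlet form is
$$\sE(u,v)=\int\!\!\int A(x,x+z)\,D_zu(x)\,D_zv(x)\,dx\,\mu(dz)$$
on the domain $\sF=\{u\in L^2:\Gamma u\in L^2\}=W^{\al/2,2}(\R^d)$. Given
$h\in L^2$, we call $u\in\sF$ a weak solution of $\sL u=h$ if
\begin{equation}\label{weak}
\sE(u,v)=-(h,v)\qquad\mbox{for all }v\in\sF.
\end{equation}

We normalize the Fourier transform to be unitary, with
$\wh{D_zf}(\xi)=(e^{i\xi\cdot z}-1)\wh f(\xi)$, and define
$$K(\beta)=\int\frac{|e^{iz_1}-1|^2}{|z|^{d+\beta}}\,dz,\qquad 0<\beta<2.$$
The next lemma records two standard facts. Their verification is left to Section
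\ref{proofoflemma}.

\begin{lemma}\label{basic}
(1) The function $K$ is finite, positive, and smooth on $(0,2)$, and
$$\int\frac{|e^{i\xi\cdot z}-1|^2}{|z|^{d+\beta}}\,dz=K(\beta)|\xi|^\beta,
\qquad \xi\in\R^d.$$
(2) A function $f\in L^2$ belongs to $\sF$ if and only if
$\int|\xi|^\al|\wh f|^2\,d\xi<\infty$, and this integral is then at most
$c\,\sE(f,f)$.
\end{lemma}

We also use Sobolev's inequality \cite[Theorem 1.38]{BCD}: if $0<\eps<d/2$ and
$p=2d/(d-2\eps)$, then
\begin{equation}\label{sob}
\norm{f}_{L^p}^2\le C(d,\eps)\int|\xi|^{2\eps}|\wh f(\xi)|^2\,d\xi,
\qquad f\in L^2.
\end{equation}

\section{Coercivity inequality}

Since $K$ is continuous and positive, we can fix
$0<\eps\le\frac14\min(\al,2-\al)$, depending only on $d$, $\al$, and $\Lambda$,
so small that
\begin{equation}\label{kappa}
\kappa=\frac{K(\al)}{\Lambda}
-\frac{\Lambda}{4}\Big(K(\al-2\eps)+K(\al+2\eps)-2K(\al)\Big)>0.
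\end{equation}

\begin{proposition}\label{coer}
Let $N>0$ and $m(r)=(r\wedge N)^{2\eps}$. Given $u\in\sF$, define $v$ by
$\wh v(\xi)=m(|\xi|)\,\wh u(\xi)$. Then $v\in\sF$ and
$$\sE(u,v)\ge\kappa\int|\xi|^\al\,m(|\xi|)\,|\wh u(\xi)|^2\,d\xi.$$
\end{proposition}

\begin{proof}
The multiplier is real, even, and bounded, so $v$ is real and lies in $\sF$ by
Lemma \ref{basic}(2).

For real $a,b$ and $w>0$, the inequality $(wa+b)^2\ge0$ can be written as
$ab\ge-(wa-b)^2/(4w)$. Because $0\le A-\Lambda^{-1}\le\Lambda$, it follows that
\begin{equation}\label{square}
A\,ab\ge\frac{ab}{\Lambda}-\frac{\Lambda}{4}\,\frac{(wa-b)^2}{w}.
\end{equation}
Fix $z\ne0$ and take $a=D_zu(x)$, $b=D_zv(x)$, and $w=m(1/|z|)$. Integrate
\eqref{square} in $x$ and apply Plancherel's theorem to the right hand side.
With $\rho=m(|\xi|)/w$ we have
$(w-m(|\xi|))^2/w=(\rho+\rho^{-1}-2)\,m(|\xi|)$, and so
\begin{align}
\int &A(x,x+z)\,D_zu(x)\,D_zv(x)\,dx\label{planch}\\
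&\ge\int|e^{i\xi\cdot z}-1|^2
\Big\{\frac1\Lambda-\frac\Lambda4\big(\rho+\rho^{-1}-2\big)\Big\}
\,m(|\xi|)\,|\wh u(\xi)|^2\,d\xi.\nonumber
\end{align}

If $r\ge s>0$, then $1\le m(r)/m(s)\le(r/s)^{2\eps}$. Hence $\rho$ lies between
$1$ and $(|\xi|\,|z|)^{2\eps}$, whatever the value of $N$. The function
$t+t^{-1}$ increases as $t$ moves away from $1$, so
$$\rho+\rho^{-1}\le(|\xi|\,|z|)^{2\eps}+(|\xi|\,|z|)^{-2\eps}.$$
Insert this in \eqref{planch} and integrate with respect to $\mu(dz)$. The left
hand side becomes $\sE(u,v)$. On the right, Lemma \ref{basic}(1) gives
$$\int|e^{i\xi\cdot z}-1|^2(|\xi|\,|z|)^{\sigma}\,\mu(dz)=K(\al-\sigma)|\xi|^\al,
\qquad\sigma=0,\ \pm2\eps.$$
Each term is thus a constant multiple of the finite integral
$\int|\xi|^\al m(|\xi|)|\wh u|^2\,d\xi$, which justifies the use of Fubini's
theorem. The constants add up to $\kappa$.
\end{proof}

\section{Meyers inequality}

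From now on $p=2d/(d-2\eps)$. Note that $0<\eps\le\frac14$, so $2<p<\infty$. We
first recall the short proof of a well-known embedding.

\begin{lemma}\label{embed}
If $u\in L^2$, then
$$\norm{\Gamma u}_{L^p}^2\le c\int|\xi|^{\al+2\eps}|\wh u(\xi)|^2\,d\xi.$$
\end{lemma}

\begin{proof}
By Minkowski's integral inequality in $L^{p/2}$ and \eqref{sob} applied to
$D_zu$,
\begin{align*}
\norm{\Gamma u}_{L^p}^2
&=\Big\Vert\int(D_zu)^2\,\mu(dz)\Big\Vert_{L^{p/2}}
\le\int\norm{D_zu}_{L^p}^2\,\mu(dz)\\
&\le c\int\!\!\int|\xi|^{2\eps}|e^{i\xi\cdot z}-1|^2|\wh u(\xi)|^2\,d\xi\,\mu(dz).
\end{align*}
Now integrate in $z$ using Lemma \ref{basic}(1).
\end{proof}

\begin{theorem}\label{meyers}
There exist $p>2$ and $c_1$, depending only on $d$, $\al$, and $\Lambda$, such
that whenever $h\in L^2$ and $u\in\sF$ satisfy \eqref{weak},
\begin{align}
\norm{\Gamma u}_{L^p}&\le c_1\big(\sE(u,u)^{1/2}+\norm{h}_{L^2}+\norm{u}_{L^2}\big),
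\label{M1}\\
\norm{\Gamma u}_{L^p}&\le c_1\big(\norm{h}_{L^2}+\norm{u}_{L^2}\big).\label{M2}
\end{align}
\end{theorem}

\begin{proof}
Use the function $v$ of Proposition \ref{coer} in \eqref{weak}. Since
$m(|\xi|)\le|\xi|^{2\eps}$,
$$\kappa\int|\xi|^\al m(|\xi|)|\wh u|^2\,d\xi\le-(h,v)
\le\norm{h}_{L^2}\Big(\int|\xi|^{4\eps}|\wh u|^2\,d\xi\Big)^{1/2}.$$
Let $N\to\infty$. Monotone convergence and Lemma \ref{embed} yield
\begin{equation}\label{main}
\norm{\Gamma u}_{L^p}^2\le c\,\norm{h}_{L^2}
\Big(\int|\xi|^{4\eps}|\wh u|^2\,d\xi\Big)^{1/2}.
\end{equation}
As $4\eps\le\al$, we have $|\xi|^{4\eps}\le1+|\xi|^\al$. By Lemma
\ref{basic}(2) the last integral is at most $\norm{u}_{L^2}^2+c\,\sE(u,u)$, and
\eqref{M1} follows. Taking $v=u$ in \eqref{weak} gives
$\sE(u,u)\le\norm{h}_{L^2}\norm{u}_{L^2}$, which turns \eqref{M1} into
\eqref{M2}.
\end{proof}

\begin{remark}
The second difference of $K$ in \eqref{kappa} is $O(\eps^2)$ by Taylor's
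theorem. We may therefore take $\eps=c_0/\Lambda$ with $c_0>0$ depending only on
$d$ and $\al$, and then $p-2\ge4c_0/(d\Lambda)$. The symmetry of $A$ has not
been used so far.
\end{remark}

\begin{remark}
Let $\tau=4\eps/\al\in(0,1]$. By H\"older's inequality and Lemma
\ref{basic}(2), the integral in \eqref{main} is at most
$$c\,\norm{u}_{L^2}^{2-2\tau}\sE(u,u)^\tau
\le c\,\norm{u}_{L^2}^{2-\tau}\norm{h}_{L^2}^\tau.$$
This gives the scale invariant inequality
\begin{equation}\label{mult}
\norm{\Gamma u}_{L^p}\le c\,\norm{h}_{L^2}^{\theta}\norm{u}_{L^2}^{1-\theta},
\qquad\theta=\frac12+\frac\eps\al\le\frac34.
\end{equation}
\end{remark}

\section{Strong stability}

Let $\sL$ now denote the self-adjoint generator of $(\sE,\sF)$ and let
$P_t=e^{t\sL}$; see \cite{FOT}. Every $u\in\sD(\sL)$ satisfies \eqref{weak} with
$h=\sL u$. By the spectral theorem, for $g\in L^2$ and $t>0$ we have
$P_tg\in\sD(\sL)$, $\frac{d}{dt}P_tg=\sL P_tg$, and
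\begin{equation}\label{spec}
\norm{P_tg}_{L^2}\le\norm{g}_{L^2},\qquad
\norm{\sL P_tg}_{L^2}\le t^{-1}\norm{g}_{L^2}.
\end{equation}
Suppose $\wt A$ satisfies the same hypotheses as $A$, with form $\wt\sE$ and
semigroup $\wt P_t$, and put
$$G(x)=\mathop{\rm ess\,sup}_{y\in\R^d}|A(x,y)-\wt A(x,y)|.$$

\begin{theorem}\label{stab}
For $f\in L^2$ and $t>0$,
$$\norm{P_tf-\wt P_tf}_{L^2}\le c\,t^{-\eps/\al}\,\norm{G}_{L^{d/\eps}}\norm{f}_{L^2}.$$
\end{theorem}

\begin{proof}
As in \cite{CQHZ} and \cite{BR}, we start from Duhamel's formula. For
$g\in L^2$, the function $s\mapsto(\wt P_{t-s}f,P_sg)$ is continuous on $[0,t]$
and continuously differentiable on $(0,t)$. Integrating its derivative,
$$(P_tf-\wt P_tf,g)=\int_0^t(\wt\sE-\sE)(\wt P_{t-s}f,P_sg)\,ds.$$
Apply the Cauchy--Schwarz inequality in $z$, and then H\"older's inequality in
$x$ with $\frac\eps d+\frac12+\frac1p=1$. The absolute value of the integrand is
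at most
$$\norm{G}_{L^{d/\eps}}\,\norm{\Gamma(\wt P_{t-s}f)}_{L^2}\,\norm{\Gamma(P_sg)}_{L^p}.$$
By \eqref{spec} for $\wt P$,
$$\norm{\Gamma(\wt P_{t-s}f)}_{L^2}^2
\le\Lambda\,\wt\sE(\wt P_{t-s}f,\wt P_{t-s}f)\le\Lambda(t-s)^{-1}\norm{f}_{L^2}^2.$$
By \eqref{mult} and \eqref{spec},
$\norm{\Gamma(P_sg)}_{L^p}\le c\,s^{-\theta}\norm{g}_{L^2}$. Finally,
$$\int_0^t(t-s)^{-1/2}s^{-\theta}\,ds=c\,t^{-\eps/\al},$$
and we take the supremum over $\norm{g}_{L^2}\le1$.
\end{proof}

Multiplying by the trivial bound $\norm{P_tf-\wt P_tf}_{L^2}\le2\norm{f}_{L^2}$
recovers \cite[Theorem 5.1 and Remark 5.2]{BR}, with $q=d/(2\eps)\ge2d/\al$.

\section{Proof of Lemma \ref{basic}}\label{proofoflemma}

\begin{proof}[Proof of Lemma \ref{basic}]
(1) We have $0<|e^{iz_1}-1|^2\le4\wedge|z|^2$ for almost every $z$, so $K(\beta)$
is positive and finite. Differentiation in $\beta$ only introduces powers of
$\log|z|$, so $K$ is smooth by dominated convergence. For $\xi\ne0$ the formula
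follows by rotating $\xi$ onto the first axis and replacing $z$ by $z/|\xi|$.

(2) By the theorems of Tonelli and Plancherel and by (1),
$$\norm{\Gamma f}_{L^2}^2=\int\norm{D_zf}_{L^2}^2\,\mu(dz)
=K(\al)\int|\xi|^\al|\wh f(\xi)|^2\,d\xi.$$
When this is finite, it is at most $\Lambda\,\sE(f,f)$ because
$A\ge\Lambda^{-1}$.
\end{proof}

\end{document}
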